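# Pseudopotentials of optimal accuracy for a two-dimensional dipolar gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smooth pseudopotentials remove the $1/r^3$ divergence from calculations on dipolar fermions, but their accuracy has so far been assessed only numerically. We construct smooth, local, repulsive pseudopotentials of height $O(n^2)$ whose $p$-wave phase error across the Fermi sea is at most $90/[n!(n+1)!]$, at any interaction strength. We prove that this rate is optimal: the smallest error attainable at height $\Lambda$ is $\exp[-\Theta(\sqrt\Lambda\ln\Lambda)]$, whereas shrinking the cutoff of a pseudopotential of bounded shape gives at best $\exp[-O(\Lambda^{1/6}\ln\Lambda)]$. We also derive explicit bounds on the error in the ground state energy of the infinite gas, for normal and tilted dipoles, and a calibration rule that makes a soft pseudopotential variational.

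## I. Introduction

Polar molecules and magnetic atoms confined to a plane realize a Fermi gas with a simple long-range interaction. When the dipoles are normal to the plane and $\hbar=m=1$, the interaction is $V(r)=r_0/r^3$. Its divergence is awkward in numerical work, which makes a bounded replacement attractive. This paper asks how accurate such a replacement can be.

Whitehead and Conduit [1] built two pseudopotentials for this gas, following work on the contact interaction [2]. One has the Troullier–Martins form [3], and the other is a fitted polynomial. With a cutoff $k_Fr_c=2$, they found $p$-wave phase errors of order $10^{-5}$, or about $10^{-6}$ on average. Their diffusion Monte Carlo energies for 81 particles were accurate to $3\times10^{-4}E_F$, with a speedup of about 2000. Johnson *et al.* [4] have since treated the bare interaction using improved trial wavefunctions.

Matching more scattering data is a familiar idea in electronic structure. It underlies extended norm conservation [5], nonlocal potentials with several reference energies [6], and dynamical pseudopotentials [7]. The existence of optimized norm-conserving atomic potentials is proved in Ref. [8], and inverse scattering theory produces local potentials from prescribed data [9]. To our knowledge, these works do not determine how large a local potential must become as its accuracy improves, nor do they bound the error it causes in an interacting gas.

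Both questions need a measure of softness. We call a radial function $U$ a *pseudopotential of height $\Lambda$* if $0\le U\le\Lambda$ and $U=V$ for $r\ge r_c$. The height bounds each pair's contribution to the local energy of a plane-wave determinant. We show that a $p$-wave error $\varepsilon$ requires, and can be reached with,

$$\Lambda\asymp\left[\frac{\ln(1/\varepsilon)}{\ln\ln(1/\varepsilon)}\right]^2 \tag{1}$$

at fixed $r_0$, $r_c$ and $k_F$. Shrinking the cutoff of a bounded shape needs at least the cube of this height.

Section II collects estimates on the pair wavefunction. We construct the pseudopotentials in Section III and prove their optimality in Section IV. Section V bounds the error in the energy of the Fermi gas, Section VI treats tilted dipoles, and Section VII discusses the scope of the results. All results are analytical.

## II. Wavefunction near coalescence

Two identical fermions scatter in odd angular momentum channels. In the leading channel, $\psi=r^{-1/2}u(r)\cos\phi$ and

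$$-u''+qu=Eu,\qquad q=\frac{3}{4r^2}+U,\qquad E=k^2. \tag{2}$$

We define the phase by $\cot\delta_U=u'/(ku)$ at $r_c$. Reference [1] uses this phase divided by $2\pi$. Our measure of error is the worst case in the Fermi sea,

$$\varepsilon(U)=\sup_{0<k\le k_F}|\sin(\delta_U-\delta_V)| .$$

In Sections II–IV and the appendices we assume $k_Fr_c\le2$, set $r_c=1$, and write $g=r_0/r_c$. The letters $c$ and $C$ denote positive constants that may depend on $g$ and may change between lines.

Let $U$ be either $V$ or a pseudopotential. Let $u_0>0$ be the regular zero-energy solution with $u_0(1)=1$. For $U=V$ it is proportional to $\sqrt r\,K_2(2\sqrt{g/r})$. Its logarithmic derivative $\sigma=u_0'/u_0$ obeys $\sigma'=q-\sigma^2$. Comparison with the free equation and with constant $q$ gives

$$\max\Big\{\frac{3}{2r},\ \inf_{(0,r)}\sqrt q\Big\}\le\sigma(r)\le\frac4r+\sup_{[r/2,r]}\sqrt U . \tag{3}$$

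Write the regular solution at energy $E$ as $u=u_0h$, where

$$h(r)=1-E\int_0^r dt\int_0^t \frac{u_0(s)^2}{u_0(t)^2}\,h(s)\,ds . \tag{4}$$

By Eq. (3) the ratio in the integrand is at most $(s/t)^3$. Iteration therefore gives $h=\sum_j(-E)^jh_j$ with

$$0\le h_j\le\frac{r^{2j}}{4^jj!(j+1)!},\qquad 0\le h_j'\le\frac{2j\,r^{2j-1}}{4^jj!(j+1)!}. \tag{5}$$

In particular, $|h|\le e^{|k|r}$ and $|h'|\le|k|e^{|k|r}$ for complex $k$.

For real $k$ and any solution $u_0H$ of Eq. (2), the amplitude $\mathcal A=(k^2|H|^2+|H'|^2)^{1/2}$ obeys $(\mathcal A^2)'=-4\sigma|H'|^2$. Hence

$$\mathcal A\ \text{is nonincreasing},\qquad u_0^2\mathcal A\ \text{is nondecreasing}. \tag{6}$$

Combining this with Eq. (4), we have for real $k$

$$|h|\le1,\qquad h\ge1-Er^2/8,\qquad |h'|\le\min(|k|,Er/4). \tag{7}$$

We also need a lower bound at high energy that is uniform as the core is softened. Put $D(r,k)=u'-iku$.

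**Lemma 1.** Suppose $g/2\le(r+a)^3U(r)\le18g$ on $(0,1]$ for some $0\le a\le1/8$. Then for $\operatorname{Im}k\ge0$ and $1/2\le r\le1$,

$$|D(r,k)|\ge c\exp\big(r\operatorname{Im}k-C|k|^{1/3}\big),$$

with constants independent of $a$ and $U$.

*Proof.* Integration by parts gives

$$|D|^2=|u'|^2+|ku|^2+2\operatorname{Im}k\int_0^r\big(|u'|^2+q|u|^2+|ku|^2\big),$$

so $|D|\ge\max(|u'|,|ku|)$.

The ratio $\zeta=h'/h$ starts at zero and obeys $\zeta'=-k^2-2\sigma\zeta-\zeta^2$. On any interval $(0,\rho)$ where $\sigma\ge|k|$, we have $|\zeta|'\le(|k|-|\zeta|)^2$. Thus $|\zeta|\le|k|$ there, and $|h(\rho)|\ge e^{-|k|\rho}$.

If $|k|\le1$, this applies on all of $(0,1]$, because $\sigma\ge3/2$. Then $|D|\ge|\sigma+\zeta||u|\ge c$.

If $|k|\ge1$, Eq. (3) allows the choice

$$\rho=\min\Big\{\tfrac12,\ \max\Big[\tfrac1{2|k|},\ (g/2)^{1/3}|k|^{-2/3}-a\Big]\Big\}.$$

This satisfies $1/(2|k|)\le\rho\le C|k|^{-2/3}$ and $\rho+a\ge c|k|^{-2/3}$. Equation (3) gives $u_0(\rho)\ge\rho^4e^{-C/\sqrt{\rho+a}}$, so $|D(\rho,k)|\ge ce^{-C|k|^{1/3}}$.

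Finally, $D'=-ikD+qu$ implies $(\ln|D|)'\ge\operatorname{Im}k-q/|k|$. Since $\int_\rho^1q/|k|\le C|k|^{1/3}$, integration from $\rho$ to $r$ proves the claim. ∎

## III. Derivation of the pseudopotentials

**Theorem 1.** For every $r_0>0$ and $n\ge2$ there is a pseudopotential $U_n$, infinitely differentiable in the plane and of height $Cn^2/r_c^2$, such that

$$\varepsilon(U_n)\le\frac{90\,(k_Fr_c/2)^{2n}}{n!\,(n+1)!}. \tag{8}$$

In every higher odd channel, the error in the logarithmic derivative at $r_c$ is at most $Ce^{-cn^{1/3}}/r_c$ for $0\le k\le k_F$. The constants depend only on $r_0/r_c$.

At the cutoff $k_Fr_c=2$ of Ref. [1], the bound (8) is below $10^{-12}$ for $n=10$ and below $10^{-23}$ for $n=15$. It includes the range $k_Fr_0>4$, where the Troullier–Martins equations of Ref. [1] had no solution.

We first cap the divergence at a small radius $a$, and then cancel the resulting phase error with a weak correction spread over a much larger region. Fix a smooth function $F$ with $F(x)=x$ for $x\le1$, $F$ constant for $x\ge2$, and $\min(x,1)\le F(x)\le\min(x,3/2)$. Define

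$$V_a(r)=\frac g{a^3}F\Big(\frac{a^3}{r^3}\Big),\qquad a^{-1/2}=An^{1/3},\qquad \eta=\frac g2e^{-3\sqrt{g/a}}, \tag{9}$$

where $A$ is a large constant. Let $\chi$ be smooth, with $0\le\chi\le1$, equal to one on $[a,1/2]$, and supported in $[a/2,3/4]$. We look for

$$U=V_a+w,\qquad w\in\mathcal K=\{w\in L^2(0,1):|w|\le\eta\chi\}.$$

Every such $U$ is positive, has height $2g/a^3=2gA^6n^2$, and satisfies the hypothesis of Lemma 1.

From here on, tildes mark quantities belonging to $U$, and unmarked quantities belong to $V$. The two phases agree at the zeros of

$$W(E)=(u\tilde u'-u'\tilde u)\big|_{r=1}=\int_0^1(U-V)\,u\tilde u\,dr. \tag{10}$$

We choose the $n$ calibration energies

$$E_j=k_F^2\sin^2\frac{\pi(j-1)}{2(n-1)},\qquad j=1,\dots,n,$$

and set $\Phi_j(r)=u(r,E_j)\tilde u(r,E_j)$. The central estimate, proved in Appendix A, says that no combination of these products can concentrate in the core.

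**Lemma 2.** If $A$ is large enough, depending only on $g$, then for every $w\in\mathcal K$ the $\Phi_j$ are linearly independent on $[a,1/2]$. Every $\Phi$ in their span satisfies

$$\int_0^aV|\Phi|\,dr\le\frac\eta2\int_a^{1/2}|\Phi|\,dr .$$

*Proof of Theorem 1.* Given $w\in\mathcal K$, minimize

$$\eta\int_0^1\chi\sqrt{1+\Phi^2}\,dr-\int_0^a(V-V_a)\Phi\,dr \tag{11}$$

over real combinations $\Phi=\sum_jc_j\Phi_j$. By Lemma 2 this function of the $c_j$ is strictly convex and tends to infinity as $|c|\to\infty$. Its unique minimizer defines

$$Tw=\frac{\eta\chi\,\Phi}{\sqrt{1+\Phi^2}}\in\mathcal K .$$

Stationarity gives $\int(Tw)\Phi_j=\int(V-V_a)\Phi_j$ for each $j$.

Suppose $w_i\to w$ weakly in $\mathcal K$. The Volterra form of Eq. (2) and the Arzelà–Ascoli theorem show that the solutions $\tilde u(\cdot,E_j)$ converge uniformly. The convex functions (11) then converge, and so do their minimizers. Hence $Tw_i\to Tw$ uniformly.

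Since $\mathcal K$ is convex and weakly compact, $T$ is continuous with compact range, and Schauder's theorem supplies a fixed point. Let $U_n$ be the corresponding potential. Equation (10) gives $W(E_j)=0$ for all $j$.

At the fixed point, $w$ is as smooth as $\tilde u$, while $\tilde u$ has two more derivatives than $w$. So $w$ is infinitely differentiable. Because $U_n$ is constant near the origin, it is smooth in the plane.

We now bound $W$ between the calibration energies. The condition $W(0)=0$ means $\tilde\sigma(1)=\sigma(1)$, so $W=h\tilde h'-h'\tilde h$ at $r=1$. Both terms are power series in $-E$ with nonnegative coefficients. By Eq. (5) and Vandermonde's identity, the $j$th coefficient of their difference has modulus at most

$$\frac{j}{4^j\,j!\,(j+2)!}\binom{2j+2}{j+1}\le\frac2{j!\,(j+1)!}.$$

For $0\le E\le k_F^2\le4$ we therefore have

$$\frac{|W^{(n)}(E)|}{n!}\le\frac{2e^{4/(n+2)}}{n!\,(n+1)!}.$$

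The $E_j$ are Chebyshev–Lobatto points, so $\prod_j|E-E_j|\le4(k_F^2/4)^n$. The interpolation remainder formula gives

$$|W(E)|\le\frac{8e\,(k_F/2)^{2n}}{n!\,(n+1)!}.$$

To convert this to a phase error, use

$$|\sin(\delta_U-\delta_V)|=\frac{k|W|}{|D(1,k)||\tilde D(1,k)|}. \tag{12}$$

Equations (3) and (7) give $u(1)\ge1/2$ for $k\le2$ and $u'(1)>1$ for $k\le1$. Thus $|D|^2\ge k/4$, and likewise for $\tilde D$. Equation (8) follows because $32e<90$.

In a higher channel, Sturm comparison bounds the regular solution normalized at $r=1$ by $u(r)/u(1)\le2u_0(r)$. The analog of Eq. (10) then bounds the error in the logarithmic derivative by $4\int|U-V|u_0\tilde u_0\,dr$. By Lemma 2 with $\Phi=\Phi_1\le1$, this is at most $5\eta$. ∎

## IV. Limit on the accuracy

Theorem 1 gives $\varepsilon\le\exp(-c\sqrt\Lambda\ln\Lambda)$ at large height $\Lambda$. We now show that no pseudopotential does better, apart from the constant. In this section constants may also depend on $k_Fr_c$.

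**Theorem 2.** For all sufficiently large $\Lambda$, every pseudopotential of height $\Lambda$ that equals $V$ for $r\ge b$, with $b\le1$, satisfies

$$\varepsilon(U)\ge\exp\big(-Cb\sqrt\Lambda\,\ln\Lambda\big). \tag{13}$$

The constant is independent of $b$.

Taking $b=1$ proves Eq. (1).

The theorem also limits what can be gained by shrinking the cutoff. Consider cores of the form $g/b^3$ times a uniformly bounded shape, such as the polynomial of Ref. [1] with bounded coefficients. These have $b\le C\Lambda^{-1/3}$, so $\ln(1/\varepsilon)\le C\Lambda^{1/6}\ln\Lambda$. At equal and sufficiently large height, $U_n$ is more accurate than every member of such a family.

The proof finds an energy of order $\Lambda$ at which $U$ must fail, and then uses analyticity to carry the failure down to the Fermi sea. Let $\nu_U(E)$ count the eigenvalues of Eq. (2) up to $E$, with the condition $u(1)=0$. Appendix B proves the following.

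**Lemma 3.** There is a constant $M$ such that, for large $\Lambda$, every pseudopotential of height $\Lambda$ has $|\nu_U(E)-\nu_V(E)|\ge2$ at some $E\le M^2\Lambda$.

*Proof of Theorem 2.* Put $\lambda=b\sqrt\Lambda$. Since $g/b^3\le\Lambda$, both $\Lambda^{1/6}$ and $b^{-1/2}$ are at most $C\lambda$. In particular, powers of $\Lambda$ can be absorbed into $e^{C\lambda}$.

Consider the Prüfer angles of the vectors $(u',u)$ and $(\tilde u',\tilde u)$ at $r=1$. They differ by less than $\pi/2$ at zero energy. By Lemma 3 and Sturm oscillation theory, they differ by more than $\pi$ at some energy below $M^2\Lambda$. The two vectors are therefore orthogonal at some $E_*=k_*^2\le M^2\Lambda$, and $|W(E_*)|$ is the product of their lengths.

Lemma 1 bounds the first length below by $e^{-C\lambda}$. If $k_*\le2$, the second length is at least $1/2$ by Eq. (7). Otherwise take $\rho=2/k_*$. Equations (3), (6) and (7) give

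$$\tilde{\mathcal A}(1)\ge\tfrac12k_*\tilde u_0(\rho)^2,\qquad \tilde u_0(\rho)\ge\rho^4e^{-2\lambda-C/\sqrt b}.$$

The second length is at least $\tilde{\mathcal A}(1)/(C\sqrt\Lambda)$. In both cases,

$$|W(E_*)|\ge e^{-C\lambda}. \tag{14}$$

The Wronskian is constant on $[b,1]$. Evaluating it at $b$ gives $|W|\le C(\sqrt\Lambda+|k|)e^{2b|k|}$ for complex $k$. Let $S$ be the Taylor polynomial of $W$ of degree $m=\lceil B\lambda\rceil$, where $B>2M$. Cauchy's estimate on $|k|=m/b$ gives

$$|W(E)-S(E)|\le\tau\Big(\frac{|E|}{M^2\Lambda}\Big)^m,\qquad \tau=\frac{Cm}b\Big(\frac{eM}B\Big)^{2m},$$

for $|E|\le M^2\Lambda$.

Let $I=[k_F^2/2,k_F^2]$. Chebyshev's bound on polynomial growth gives $|S(E_*)|\le(8M^2\Lambda/k_F^2)^m\max_I|S|$. Hence

$$|W(E_*)|\le(8M^2\Lambda/k_F^2)^m\max_I|W|+(8^m+1)\tau .$$

For a large fixed $B$, the last term is less than half the right side of Eq. (14). Thus $\max_I|W|\ge e^{-C\lambda\ln\Lambda}$. On $I$, Eqs. (3), (7) and (12) give $|W|\le C\Lambda\,\varepsilon(U)$, which proves Eq. (13). ∎

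## V. Fermi gas

Accurate phase shifts do not by themselves guarantee accurate many-body energies, because a colliding pair also interacts with the surrounding particles. We now bound the many-body error directly. We restore the unit of length and write $E_F=k_F^2/2$.

### A. Formalism

Let $E_N[U]$ be the ground state energy of $N$ fermions with pair potential $U$ in a square with hard walls. Define

$$\Omega[U]=\min_N\,(E_N[U]-\mu N).$$

Let $\mathcal E[U]$ be the energy per particle in the thermodynamic limit at density $k_F^2/4\pi$. For nonnegative potentials with an $r^{-3}$ tail this limit exists, the energy density is convex, and its Legendre transform is the limit of $\Omega$ per unit area [10].

We fix $\mu$ to be the chemical potential of the dipolar gas. By the Legendre relation, if $\Omega[U]\ge\Omega[V]$ in every box, then $\mathcal E[U]\ge\mathcal E[V]$.

The value of $\mu$ is unknown but easy to bound. Scaling gives $\mathcal E[V]=E_Ff(x)$ with $x=k_Fr_0$. The function $f$ is concave, and the Hartree–Fock energy [11] gives

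$$\tfrac12=f(0)\le f(x)\le\tfrac12+\frac{64x}{45\pi}. \tag{15}$$

Since $\mu=E_F(2f+xf'/2)$ and $xf'\le f-1/2$,

$$2\mu\le E_c\equiv k_F^2\Big(1+\frac{32}{9\pi}k_Fr_0\Big). \tag{16}$$

The next lemma applies the "Schrödinger inequality" of M. and T. Hoffmann-Ostenhof [12] to the pair distribution.

**Lemma 4.** Let $U$ be bounded and even, with $U(\mathbf r)\ge U_*(r)\ge0$. Let $u$ be the regular $p$-wave solution for $U_*$ at energy $E_c$. In a state attaining $\Omega[U]$, let $y(r)^2dr$ be the mean number of pairs with separation in $dr$. Then $y/u$ is nondecreasing for $0<r<R\equiv\sqrt{8/E_c}$.

*Proof.* We may assume $N\ge2$. Extend the ground state $\Psi$ by zero outside the box. Multiply its Schrödinger equation by $\varphi(r_{12})\overline\Psi$, with $\varphi\ge0$ compactly supported in $(0,\infty)$, and integrate. We use three facts.

- The center-of-mass kinetic energy of the pair and its interactions with the other particles are nonnegative.
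- The other particles contribute at least $E_{N-2}$, and $E_N-E_{N-2}\le2\mu\le E_c$ because $N$ is minimizing.
- Since $\Psi$ is odd in $\mathbf r_{12}$, the relative angular kinetic energy is at least $1/r^2$.

The derivative of a norm is bounded by the norm of the derivative. Applying this to the radial kinetic energy leaves

$$\int\big[y'(\varphi y)'+(q_*-E_c)\varphi y^2\big]dr\le0,\qquad q_*=\frac3{4r^2}+U_* .$$

Replacing $\varphi$ by $\varphi/(y+t)$ and letting $t\downarrow0$ gives $y''\ge(q_*-E_c)y$ in the sense of distributions.

By Eq. (7), $u>0$ on $(0,R)$, so $uy'-u'y$ is nondecreasing there. If it were negative anywhere, we would have $(y/u)'\le-c/u^2$ near the origin. As $u\propto r^{3/2}$ there, this forces $y\ge cr^{-1/2}$, contradicting $\int y^2<\infty$. ∎

We will use this lemma along Lipschitz paths of bounded potentials. On such a path $\Omega$ is Lipschitz, and its derivative is given almost everywhere by the Hellmann–Feynman formula. Also, $\Omega[\min(V,\lambda)]\to\Omega[V]$ as $\lambda\to\infty$, by monotone convergence of quadratic forms.

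### B. Equation of state

A pseudopotential normally gives up the variational principle. One two-body condition restores it. Related comparisons of crossing potentials are known for a single particle [13].

**Theorem 3.** Let $E_cr_c^2<8$. Suppose that, for some $b$, a pseudopotential satisfies $U\le V$ for $r<b$ and $U\ge V$ for $r>b$. If its $p$-wave logarithmic derivative at $r_c$ and energy $E_c$ is at least the dipolar one, then $\mathcal E[U]\ge\mathcal E[V]$.

*Proof.* Define

$$U_{\lambda,t}=\begin{cases}\max\{U,\min(V,\lambda)\},&r<b,\\ V+t(U-V),&r>b.\end{cases}$$

A small change $dU$ changes the logarithmic derivative by $\int dU\,u^2dr/u(r_c)^2$. The logarithmic derivative is therefore at most the dipolar value at $t=0$, and at least that value at $t=1$. It is strictly increasing in $t$, because the hypothesis excludes $U\le V$ almost everywhere. Equality thus defines a nonincreasing, locally Lipschitz function $t(\lambda)\in[0,1]$.

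Along this path, $\dot U=dU/d\lambda$ is nonnegative for $r<b$, nonpositive for $r>b$, and satisfies $\int\dot Uu^2=0$. Lemma 4 gives

$$\frac{d\Omega}{d\lambda}=\int\dot U\,y^2dr\le\frac{y(b)^2}{u(b)^2}\int\dot U\,u^2dr=0 .$$

Hence $\Omega[U]\ge\Omega[U_{0,t(0)}]\ge\Omega[U_{\lambda,t(\lambda)}]\ge\Omega[\min(V,\lambda)]$. Now let $\lambda\to\infty$. ∎

Such potentials can be very soft. Take $k_Fr_0=1/2$ and $k_Fr_c=2$, as in Ref. [1], so that $g=1/4$ and $\kappa=r_c\sqrt{E_c}\approx2.503$. The logarithmic derivative is concave in the potential, so $V$ raises it by at most the first-order shift. In units of $1/r_c$ that shift is below $4g\kappa/[3\pi J_1(\kappa)^2]<1.08$.

A constant core of height $1.3E_F$ on $r<r_c$ raises it by

$$\kappa'J_0(\kappa')/J_1(\kappa')-\kappa J_0(\kappa)/J_1(\kappa)>1.14,\qquad \kappa'^2=\kappa^2-2.6 .$$

This core, with its edge slightly rounded, therefore gives an upper bound on the dipolar energy.

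A similar argument gives a two-sided bound with explicit constants.

**Theorem 4.** Let $a<R$ and $z_r=2\sqrt{r_0/r}$. Define

$$L=\int_a^R\Big[\tfrac12z_r^2K_2(z_r)\Big]^2\Big(1-\frac{r^2}{R^2}\Big)^2dr,\qquad \alpha=\frac{3r_0}L\Big(1+\frac3{z_a}\Big)^2K_2(z_a)^2. \tag{17}$$

If $\min(V,r_0/a^3)\le U\le V$, as holds for the smooth potential $V_a$, then

$$0\le\mathcal E[V]-\mathcal E[U]\le\alpha\Big(\mathcal E[V]-\frac{E_F}2\Big)\le\frac{64}{45\pi}\,\alpha\,k_Fr_0\,E_F . \tag{18}$$

*Proof.* Let $U_s=r_0/\max(r,s)^3$ for $0<s\le a$. We follow the path $e^{\beta(s)}U_s$, choosing $\beta$ so that a stronger tail compensates for the lower core. Along it,

$$e^{-\beta}\frac{d\Omega}{ds}=\beta'\int U_s\,y^2dr-\frac{3r_0}{s^4}\int_0^sy^2dr .$$

By Lemma 4 with $U_*=U_s$, this is nonnegative if

$$\beta'(s)=\frac{3s^{-4}\int_0^su^2dr}{\int_a^Rr^{-3}u^2dr}. \tag{19}$$

To estimate $\beta'$, write $z=z_s$ and $u=u_0h$, where $1-r^2/R^2\le h\le1$. For $r\le s$, Eq. (3) gives $\sigma\ge z/(2s)$. Hence $\int_0^su^2\le u_0(s)^2s/z$.

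At $r=s$ the dipolar solution $\sqrt rK_2(z_r)$ has logarithmic derivative $[3+zK_1(z)/K_2(z)]/(2s)\le(3+z)/(2s)$. Comparing initial data at $s$ gives

$$\frac{u_0(r)}{u_0(s)}\ge\frac z{z+3}\sqrt{\frac rs}\,\frac{K_2(z_r)}{K_2(z)},\qquad r\ge s .$$

Insert these estimates into Eq. (19), set $\beta(0)=0$, and change variables to $z$. Since $e^zK_2(z)$ is decreasing,

$$\beta(a)\le\frac{6r_0}L\int_{z_a}^\infty\Big(1+\frac3z\Big)^2K_2(z)^2dz\le\alpha .$$

Thus $\Omega[e^\alpha U_a]\ge\Omega[U_s]$ for every $s\le a$. Letting $s\to0$ gives $\mathcal E[e^\alpha U_a]\ge\mathcal E[V]$. Concavity in the coupling then yields

$$\mathcal E[U_a]-E_F/2\ge e^{-\alpha}\,(\mathcal E[V]-E_F/2).$$

Equation (18) follows from $U_a\le U\le V$, $1-e^{-\alpha}\le\alpha$, and Eq. (15). ∎

For $k_Fr_0=1/2$ we have $R>4.5r_0$. Using $\tfrac12z^2K_2(z)\ge1-z^2/4$, we find for $a\le r_0$

$$L\ge r_0\int_1^{4.5}(1-1/x)^2(1-x^2/4.5^2)^2dx>0.33\,r_0 .$$

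Tabulated values of $K_2$ then give the following bounds for the exact ground state of the infinite gas.

| $a/r_0$ | Cap $r_0/a^3$, in units of $E_F$ | Bound on $(\mathcal E[V]-\mathcal E[U])/E_F$ |
|---|---|---|
| $1/9$ | $5.8\times10^3$ | $1.4\times10^{-5}$ |
| $1/16$ | $3.3\times10^4$ | $1.4\times10^{-7}$ |
| $1/25$ | $1.3\times10^5$ | $1.7\times10^{-9}$ |

The potentials of Theorem 1 inherit this control. They lie between $(1-\eta/g)V_a$ and $(1+\eta/g)V_a$. Monotonicity and concavity in the coupling, together with Eq. (18), give

$$|\mathcal E[U_n]-\mathcal E[V]|\le Ce^{-cn^{1/3}}E_F$$

at fixed $k_Fr_0$ and $k_Fr_c$.

## VI. Tilted dipoles

When the dipoles are tilted by an angle $\theta$, the interaction becomes

$$V(r,\phi)=\frac{r_0}{r^3}\,(1-3\sin^2\theta\cos^2\phi).$$

For $\theta<\theta_c=\arcsin(1/\sqrt3)$, the angular factor lies between $\gamma=1-3\sin^2\theta>0$ and one. We take

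$$U(r,\phi)=\frac{r_0}{a^3}\,F\Big(\frac{a^3V(r,\phi)}{r_0}\Big). \tag{20}$$

This potential is smooth, is constant near the origin, equals $V$ for $r\ge a$, and needs no fitting.

**Theorem 5.** For $\theta<\theta_c$ and $a<R$, the potential (20) satisfies Eq. (18), with $z_r=2\sqrt{\gamma r_0/r}$ in Eq. (17).

*Proof.* The Hartree–Fock interaction energy acquires the factor $1-\tfrac32\sin^2\theta\le1$, so Eqs. (15) and (16) remain valid. Repeat the proof of Theorem 4 with

$$U_s=\frac{r_0(1-3\sin^2\theta\cos^2\phi)}{\max(r,s)^3},\qquad U_*=\frac{\gamma r_0}{\max(r,s)^3}.$$

In $d\Omega/ds$, bound the angular factor below by $\gamma$ in the positive term and above by one in the negative term. Equation (19) gains a factor $1/\gamma$, and the estimates of $u$ hold with $r_0$ replaced by $\gamma r_0$. These two factors cancel in the prefactor of $\alpha$. Finally, $U_a\le U\le V$ as before. ∎

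## VII. Discussion

We have determined, up to constants in the exponent, the best $p$-wave accuracy available to a local repulsive pseudopotential of given height. The accuracy of $10^{-5}$ in Ref. [1] can be improved without limit at the same cutoff and at any interaction strength, and Eq. (1) gives the cost in height. For the many-body energy, Theorems 3–5 replace numerical tests at one particle number by inequalities for the exact ground state in the thermodynamic limit.

The results have several limits.

- The advantage at equal height is asymptotic. We have not evaluated the constant in the height bound of Theorem 1, and $U_n$ is obtained from a fixed-point equation.
- The optimal rate concerns the $p$-wave channel. For higher channels and for the energy of the gas, we prove only the slower rate $\exp(-c\Lambda^{1/6})$.
- The two-sided bounds in the table require much taller cores than those of Ref. [1]. At heights of order $E_F$, Theorem 3 fixes the sign of the energy error but not its size.
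- The critical tilt $\theta=\theta_c$ is not covered.

We have run no simulations and make no claim about Monte Carlo speedup. Measuring it for the low-order $U_n$, and for potentials calibrated at the energy $E_c$ of Eq. (16), would be a natural next step.

## Appendix A: Products of scattering solutions

We prove Lemma 2 by expressing $\Phi$ in the core as an integral of $\Phi$ over $(0,1/2)$. Expansions in products of solutions go back to Borg [14]. What we need here is a bound that is uniform in the core radius. All constants below are independent of $n$, $a$ and $w$ unless stated otherwise.

**A reproducing formula.** Write $[f,u]=fu'-f'u$. For $\operatorname{Im}k\ge0$, let $f(r,k)$ solve the dipolar equation with $f=1/D$ and $f'=ik/D$ at $r=1/2$, where $D=D(1/2,k)$. Then $[f,u(\cdot,k^2)]=1$. For real $k$, the real part of $f$ is even in $k$, and $\operatorname{Im}f=ku/|D|^2$. Define $\tilde f$ in the same way for $U$.

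Let $Y$ denote any bound of the form $Ce^{C|k|^{1/3}}$. We have $\sigma,\tilde\sigma\le Cr^{-3/2}$ by Eq. (3). Lemma 1 and Eqs. (6) and (7) then give, for real $k$ and $r\le1/2$,

$$|f|+r^{3/2}|f'|\le Y/u_0,\qquad |\operatorname{Im}f|+r^{3/2}|\operatorname{Im}f'|\le Yu_0, \tag{A1}$$

and likewise for $\tilde f$.

Fix $p$ with $\operatorname{Im}p>0$, and write $u_p=u(\cdot,p^2)$. From $[f,u_p]'=(k^2-p^2)fu_p$ we obtain

$$2u_p\tilde u_p\,\partial_r(f\tilde f)=\partial_rQ,\qquad Q=f\tilde fu_p\tilde u_p-\frac{[f,u_p][\tilde f,\tilde u_p]}{k^2-p^2}. \tag{A2}$$

Let $G$ be an even entire function with $|G(k)|\le C_G\exp(|\operatorname{Im}k|-c_G|k|^{1/2})$. Multiply Eq. (A2) by $kG(k)$, and integrate over real $k$ and $t<r<1/2$.

At $r=1/2$, Lemma 1 lets us close the contour in the upper half plane. The only pole is at $k=p$, where both Wronskians equal one. This boundary contributes $-i\pi G(p)$.

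At $r=t$, only the part of $Q$ that is odd in $k$ survives. Each of its terms contains exactly one of $\operatorname{Im}f$ and $\operatorname{Im}\tilde f$. Since $[u_k,u_p]=u_0^2[h_k,h_p]$, Eq. (A1) bounds this part by a $p$-dependent multiple of $Yt^{-3/2}(u_0^2+\tilde u_0^2)\le2Yt^{3/2}$. It vanishes as $t\to0$.

We conclude that

$$G(p)=\int_0^{1/2}\kappa_G(r)\,u_p\tilde u_p\,dr,\qquad \kappa_G=-\frac2\pi\int_{-\infty}^\infty kG\,\partial_r\operatorname{Im}(f\tilde f)\,dk, \tag{A3}$$

where

$$|\kappa_G(r)|\le r^{-3/2}\Big(\frac{u_0}{\tilde u_0}+\frac{\tilde u_0}{u_0}\Big)\int|G|\,Y\,dk . \tag{A4}$$

Both sides of Eq. (A3) are entire in $p$, so it holds for every $p$.

**A filter.** We next construct a rapidly decaying function that equals one at all the calibration energies. Start from an Ingham-type product [15],

$$\omega(x)=\operatorname{sinc}^2(x/8)\prod_{j\ge1}\operatorname{sinc}\frac{x}{8j^2},\qquad \operatorname{sinc}z=\frac{\sin z}z .$$

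Since $|\operatorname{sinc}z|\le e^{|\operatorname{Im}z|}\min(1,1/|z|)$, we have $|\omega(x)|\le C\exp(\tfrac12|\operatorname{Im}x|-c|x|^{1/2})$. For real $x\ge x_0=4\pi$, comparison factor by factor gives $x^2|\omega(x)|\le x_0^2\omega(x_0)$.

Put $k_0=nx_0$ and $B_n(E)=\omega(\sqrt E/n)^n$. This is a product of factors $1-E/E'$ with $E'\ge4k_0^2$. Hence all derivatives of $1/B_n$ are nonnegative on $[0,k_0^2]$.

Let $T_n$ be the polynomial of degree less than $n$ that interpolates $1/B_n$ at the $E_j\in[0,4]$. Its Newton coefficients are nonnegative, and so is the interpolation remainder on $[4,k_0^2]$. It follows that:

- on $[4,k_0^2]$, $0\le T_nB_n\le1$;
- on $[0,4]$, $|T_n(E)|\le T_n(8)\le1/B_n(8)\le C$;
- for $E\ge k_0^2$, $0\le T_n(E)\le[E/(k_0^2-4)]^n/B_n(k_0^2)$.

The filter $P_n(k)=T_n(k^2)B_n(k^2)$ thus equals one at $k^2=E_j$ and is bounded by $C$ on the real axis. For real $|k|\ge k_0$ it also obeys $|P_n|\le C\big(Ce^{-c\sqrt{|k|/n}}\big)^n$. This is at most $Ce^{-c\sqrt{|k|}}$ once $|k|\ge Cn$. Therefore

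$$\int|P_n|\,Y\,dk\le e^{Cn^{1/3}}. \tag{A5}$$

**Proof of Lemma 2.** For $s\le a\le1/8$, choose $G(k)=P_n(k)\,u(s,k^2)\tilde u(s,k^2)$. Equations (5) and (7) and the Phragmén–Lindelöf theorem give $|h(s)|\le e^{s|\operatorname{Im}k|}$, and likewise for $\tilde h$. So $G$ is admissible.

Apply Eq. (A3) at $p^2=E_j$ and take linear combinations. With Eqs. (A4) and (A5), we find

$$X\equiv\sup_{s\le a}\frac{|\Phi(s)|}{u_0(s)\tilde u_0(s)}\le e^{Cn^{1/3}}\int_0^{1/2}r^{-3/2}\Big(\frac{u_0}{\tilde u_0}+\frac{\tilde u_0}{u_0}\Big)|\Phi|\,dr. \tag{A6}$$

The supremum is finite by Eq. (7).

On $[a,1]$, the difference $\Delta=\sigma-\tilde\sigma$ obeys $\Delta'=-w-(\sigma+\tilde\sigma)\Delta$. Since $\sigma\ge\sqrt g\,r^{-3/2}$,

$$|\Delta(r)|\le Ca^{-3/2}\exp\big[-2\sqrt g\,(a^{-1/2}-r^{-1/2})\big]+\eta .$$

Splitting the integral at $2a$ shows that $\int_a^1|\Delta|\le C$. Hence $c\le u_0/\tilde u_0\le C$ on $[a,1]$. Equation (3) now gives

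$$u_0(r)^2+\tilde u_0(r)^2\le C(r/a)^3e^{-4\sqrt{g/a}},\qquad r\le a .$$

Splitting the integral in Eq. (A6) at $a$, we obtain

$$X\le e^{Cn^{1/3}}a^{-3/2}\Big(e^{-4\sqrt{g/a}}X+\int_a^{1/2}|\Phi|\,dr\Big). \tag{A7}$$

Because $n^{1/3}=a^{-1/2}/A$, the term containing $X$ can be absorbed on the left when $A$ is large. Moreover $Vu_0\le u_0''$, so

$$\int_0^aV|\Phi|\,dr\le X\,\tilde u_0(a)\,u_0'(a)\le Ca^{-3/2}e^{-4\sqrt{g/a}}X .$$

Combining the last two estimates and increasing $A$ proves the inequality of Lemma 2.

For independence, take $G$ in Eq. (A3) to be $P_n$ times a Lagrange polynomial for the nodes $E_j$. This gives functionals dual to the $\Phi_j$, which are therefore independent on $(0,1/2)$. By Eq. (A7), a combination that vanishes on $[a,1/2]$ also vanishes on $(0,a)$. ∎

## Appendix B: Counting energy levels

We prove Lemma 3 by comparing heat traces at two times. Let $H_0=-d^2/dr^2+3/(4r^2)$ on $(0,1)$, with a Dirichlet condition at $r=1$. Define

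$$Z_U(t)=\operatorname{Tr}\big(e^{-tH_0}-e^{-t(H_0+U)}\big)=t\int_0^\infty(\nu_0-\nu_U)\,e^{-tE}dE. \tag{B1}$$

The last integrand is nonnegative.

By the Feynman–Kac formula, $Z_U$ is the integral of $1-\exp(-\int_0^tU)$ over closed paths weighted by $H_0$. The diagonal heat kernel of $H_0$ is at most $(4\pi t)^{-1/2}$. For $2\sqrt t\le r\le1-\sqrt t$, the paths that stay within $\sqrt t$ of $r$ already contribute at least $ct^{-1/2}$ to it.

Consider first the dipolar potential. The confined paths starting in $[2\sqrt t,t^{1/3}]$ have $\int_0^tV\ge g/8$, which gives a lower bound. For an upper bound, the paths that enter $(0,t^{1/3})$ have total weight at most $Ct^{1/3-1/2}$. The remaining paths contribute at most $C\sqrt t\int_{t^{1/3}}^1V\,dr$. Thus, for small $t$,

$$ct^{-1/6}\le Z_V(t)\le Ct^{-1/6}. \tag{B2}$$

Now let $0\le U\le\Lambda$ and $t\le1/\Lambda$, and put $\bar U=\int_0^1U\,dr$. Using $x/2\le1-e^{-x}\le x$ for $0\le x\le1$, we find

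$$c\sqrt t\,\bar U-C\le Z_U(t)\le C\sqrt t\,\bar U. \tag{B3}$$

Suppose that $|\nu_U-\nu_V|\le1$ for all $E\le M^2\Lambda$. The energies above $M^2\Lambda$ contribute at most $2e^{-tM^2\Lambda/2}Z_U(t/2)$ to Eq. (B1), and similarly for $V$. For both $t=1/\Lambda$ and $t=1/(M\Lambda)$ we therefore have

$$|Z_U(t)-Z_V(t)|\le1+Ce^{-M/2}\big(\sqrt t\,\bar U+t^{-1/6}\big),$$

with $C$ independent of $M$.

Take $M$ large. At the first time, Eqs. (B2) and (B3) give $\bar U\le C\Lambda^{2/3}$. At the second time they then give

$$c(M\Lambda)^{1/6}\le1+CM^{-1/2}\Lambda^{1/6}.$$

This is false for a sufficiently large constant $M$, which proves the lemma. ∎
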